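\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\widehat X}

\begin{document}

\title[A short proof of a rate for SDEs with distributional drift]
{A short proof of the convergence rate of a numerical scheme for SDEs with distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong $L^1$-rate of convergence found by De Angelis, Germain and Issoglio for an Euler--Maruyama approximation of one-dimensional SDEs with drift in a Sobolev space of negative order. An explicit heat potential lets us compare the scheme directly with the solution, without a regularised SDE, a second Kolmogorov equation or local times. As a by-product, the arbitrarily small loss in the exponent disappears.
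\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the error analysis of a numerical scheme for the one-dimensional equation
\begin{equation}\label{eq:sde}
\di X_t=b(t,X_t)\,\di t+\di W_t,\qquad X_0=x,\qquad t\in[0,T].
\end{equation}
Here $W$ is a Brownian motion and $b$ is a H\"older continuous function of time with values in a Sobolev space of negative order. Since $b(t)$ is only a distribution, $X$ is understood as a \emph{virtual solution} in the sense of Flandoli, Issoglio and Russo \cite{FIR}. This notion goes back to Zvonkin's transformation \cite{Zvo}: one prescribes the dynamics of $X_t+u(t,X_t)$, where $\lambda>0$ is large and $u$ solves the Kolmogorov equation
\begin{equation}\label{eq:pde}
\partial_tu+\tfrac12\Delta u-(\lambda+1)u=-b\,(1+\nabla u),\qquad u(T)=0.
\end{equation}

De Angelis, Germain and Issoglio \cite{DGI} truncate the Haar expansion of $b$, smooth the result with the heat kernel and run the Euler--Maruyama scheme with the drift $a$ so obtained. Their main result \cite[Theorem 3.5]{DGI} is a rate of convergence for the strong $L^1$-error. Its proof passes through the SDE with drift $a$ and the Kolmogorov equation with drift $a$. It needs stability estimates for the solution of that equation and for the inverse of the associated change of variables, followed by two separate bounds on local times.

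We prove the same result (Theorem \ref{thm:main}) in one step. The obstacle to a direct comparison is that $u$ is too rough for It\^o's formula to be applied along the scheme. We therefore replace $b$ by $a$ in \eqref{eq:pde} but \emph{leave $\nabla u$ as it is}, and consider
\begin{equation}\label{eq:w}
\partial_tw+\tfrac12\Delta w-(\lambda+1)w=-a\,(1+\nabla u),\qquad w(T)=0.
\end{equation}
This is a heat equation with a given source. Its solution is an explicit integral, it is of class $\C^{1,2}$, and $w-u$ is linear in $a-b$. The price is an additional drift $a\nabla(w-u)$ in It\^o's formula. This term is small even though $a$ is large, because $\nabla(w-u)$ is controlled by a Sobolev norm of $a-b$ of order below $-\frac12$. Gronwall's lemma then gives the rate.

The closest later works keep the splitting of \cite{DGI}. Chaparro J\'aquez, Issoglio and Palczewski \cite{CIP} adapt it, together with the local time bounds, to drifts in Besov spaces. Cagnotti \cite{Cag} obtains $L^p$-bounds that are uniform in time by means of Yamada--Watanabe functions, taking the $L^1$-bounds of \cite{DGI,CIP} as an input. Direct comparisons between a solution and a scheme with approximate drift, with the drift error measured in a weak norm, are known in other settings. L\^e and Ling \cite{LL} treat integrable drifts, using the Kolmogorov equation of the approximate drift and stochastic sewing. Gouden\`ege, Haress and Richard \cite{GHR} treat distributional drifts by stochastic sewing when the noise is fractional with Hurst index below $\frac12$. For weak errors with distributional drift we refer to Fitoussi, Issoglio and Menozzi \cite{FIM} and to Hao and Wu \cite{HW}.

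Several of our ingredients are borrowed. Handling a H\"older diffusion coefficient by smoothing the absolute value is the idea of Yamada and Watanabe \cite{YW}, made quantitative for Euler schemes by Gy\"ongy and R\'asonyi \cite{GR}; the familiar function $\sqrt{z^2+\eps^2}$ is enough here. Heat potentials are applied to Euler schemes with H\"older drift by Menoukeu Pamen and Taguchi \cite{MT}. The elementary bounds on the Haar truncation and on one Euler step follow \cite{DGI}, and we prove them again. Our contribution is the use of \eqref{eq:w}, which we have not seen in this literature. No result of \cite{DGI} is assumed. We rely only on standard facts about Sobolev spaces and the heat equation, and on the results of \cite{FIR} that define $u$ and $X$.

Section \ref{sec:setting} fixes the notation and the scheme. Section \ref{sec:main} states a comparison estimate and deduces the theorem from it. Virtual solutions are reviewed in Section \ref{sec:background}, and the comparison estimate is proved in Section \ref{sec:proof}. Two short appendices record what we use about the Haar basis and the heat semigroup.

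\section{Setting and numerical scheme}\label{sec:setting}

\subsection{Notation}
The symbols $\nabla$ and $\Delta$ stand for the first and second derivative in space. For a Banach space $B$ and $f:[0,T]\to B$ we put
\[
\|f\|_{\infty,B}:=\sup_{t}\|f(t)\|_B,\qquad
\|f\|_{\kappa,B}:=\|f\|_{\infty,B}+\sup_{r\ne t}\frac{\|f(t)-f(r)\|_B}{|t-r|^\kappa},
\]
and $\C^\kappa([0,T];B)$ is the space on which the second norm is finite. The letter $C$ denotes constants that may depend on $b$, $T$, $\lambda$ and fixed exponents, but never on the approximation.

Let $A:=I-\frac12\Delta$. For $s\in\R$ and $1<p<\infty$, the Sobolev space $H^s_p:=A^{-s/2}(L^p(\R))$ has norm $\|A^{s/2}f\|_{L^p}$. An element of $H^s_{p,q}:=H^s_p\cap H^s_q$ belongs to all the spaces with intermediate integrability, by H\"older's inequality. We use the Sobolev and Morrey embeddings (see \cite[Theorem 16]{FIR})
\begin{equation}\label{eq:emb}
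\begin{aligned}
&H^s_p\subset H^{s'}_{q}&&\text{if } p\le q<\infty \text{ and } s-\tfrac1p\ge s'-\tfrac1{q},\\
&H^{1+\delta}_p\subset\C^{1,\delta-1/p}&&\text{if } \tfrac1p<\delta<1,
\end{aligned}
\end{equation}
where $\C^{1,\gamma}$ consists of the bounded functions with a bounded, $\gamma$-H\"older derivative.

The killed heat semigroup $P_t=e^{-tA}$ is convolution with $g_t(y):=e^{-t}(2\pi t)^{-1/2}e^{-y^2/2t}$. For $t>0$ it satisfies (see Appendix \ref{app:heat})
\begin{align}
\|P_tf\|_{H^{s+\nu}_p}&\le Ct^{-\nu/2}\|f\|_{H^s_p},&&\nu\ge0,\label{eq:P1}\\
\|P_tf-f\|_{H^{s-\nu}_p}&\le Ct^{\nu/2}\|f\|_{H^s_p},&&0<\nu\le2,\label{eq:P2}\\
\|\nabla^iP_tf\|_{L^\infty}&\le Ct^{-(i+s+1/p)/2}\|f\|_{H^{-s}_p},&&s\ge0,\ i\in\{0,1\}.\label{eq:P3}
\end{align}

\subsection{Description of the scheme}
The scheme has three parameters: a truncation level $N\ge0$, a smoothing time $\eta\in(0,1]$ and a number of steps $m\ge1$. Let $b^N$ be the finite Haar sum defined in \eqref{eq:bN} below. Put $t_n:=nT/m$, and let $\underline t$ be the last grid point not exceeding $t$. The approximation of $X$ is
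\begin{equation}\label{eq:scheme}
X^{N,m}_t=x+\int_0^t(P_\eta b^N)\big(\underline r,X^{N,m}_{\underline r}\big)\,\di r+W_t,\qquad t\in[0,T].
\end{equation}

\section{Main theoretical results}\label{sec:main}

The drift satisfies the hypothesis of \cite{DGI} throughout the paper.

\begin{assumption}\label{ass}
We have $b\in\C^\kappa([0,T];H^{-\beta_0}_{\tilde q_0,q_0})$, where $\kappa\in(\frac12,1)$, $\beta_0\in(0,\frac14)$, $q_0\in(4,\frac1{\beta_0})$ and $\tilde q_0:=(1-\beta_0)^{-1}$.
\end{assumption}

We write
\[
\gamma_0:=1-\beta_0-\tfrac1{q_0}\in(\tfrac12,1).
\]
From now on $X$ is a virtual solution of \eqref{eq:sde}, as defined in Section \ref{sec:background}, and $W$ is the Brownian motion that drives it. Our first result bounds the distance from $X$ to any Brownian motion with bounded drift. It is proved in Section \ref{sec:proof}.

\begin{proposition}\label{prop:comp}
Let Assumption \ref{ass} hold, and fix $s\in[\beta_0,1-\frac1{q_0})$ and $\gamma\in(\frac12,\gamma_0)$. Let $a\in\C([0,T];H^{-s}_{q_0})$ be a bounded continuous function on $[0,T]\times\R$, Lipschitz in space uniformly in time, with
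\[
\|a-b\|_{\infty,H^{-s}_{q_0}}\le\eps\quad\text{for some }\eps\in(0,1].
\]
Let $\XX_t=x+\int_0^t\alpha_r\,\di r+W_t$, with $\alpha$ bounded and progressively measurable. Then
\begin{equation}\label{eq:comp}
\sup_{0\le t\le T}\E\big[|\XX_t-X_t|\big]\le C\Big(\eps^{2\gamma-1}+\eps\|a\|_{\infty,L^\infty}+\E\int_0^T|\alpha_t-a(t,\XX_t)|\,\di t\Big),
\end{equation}
where $C$ does not depend on $a$, $\alpha$ or $\eps$.
\end{proposition}

Next we define $b^N$. Let $\{h_{j,k}:j\ge-1,\ k\in\Z\}$ be the Haar system of Appendix \ref{app:haar}, and set
\[
\mu_{j,k}(t;\beta):=2^{j(\frac12-\beta)}\langle b(t),h_{j,k}\rangle,\qquad
M:=\sup_{0\le t\le T}\sum_{j,k}|\mu_{j,k}(t;\beta_0)|^2.
\]
Since $\tilde q_0<2<q_0$, we have $b\in\C([0,T];H^{-\beta_0}_2)$, so $M<\infty$ by Theorem \ref{thm:haar}(ii). Fix $\beta\in(\beta_0,\frac12)$ and let $\tau(N)\in\N$ be any integer (for instance the smallest) such that
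\begin{equation}\label{eq:tau}
\sup_{0\le t\le T}\sum_{|k|>\tau(N)}|\mu_{j,k}(t;\beta)|^2\le\frac{2^{-(N+1)(\beta-\beta_0)}}{N+1}\,M,\qquad j=-1,\dots,N.
\end{equation}
Such integers exist by Dini's theorem. The truncated drift is
\begin{equation}\label{eq:bN}
b^N(t):=\sum_{j=-1}^N\ \sum_{|k|\le\tau(N)}2^j\langle b(t),h_{j,k}\rangle\,h_{j,k}.
\end{equation}

\begin{proposition}\label{prop:haar}
Under Assumption \ref{ass}, for all $N\ge0$,
\[
\|b^N\|_{\kappa,H^{-\beta_0}_{q_0}}\le C\qquad\text{and}\qquad
\|b^N-b\|_{\infty,H^{-\beta}_2}\le C\,2^{-(N+1)(\beta-\beta_0)/2}.
\]
\end{proposition}

\begin{proof}
The index set in \eqref{eq:bN} does not depend on time, so the first bound is Theorem \ref{thm:haar}(i) applied to $b(t)$ and to $b(t)-b(r)$. For the second we use Theorem \ref{thm:haar}(ii), the identity $\mu_{j,k}(t;\beta)=2^{-j(\beta-\beta_0)}\mu_{j,k}(t;\beta_0)$ and \eqref{eq:tau}:
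\begin{align*}
\|b^N(t)-b(t)\|_{H^{-\beta}_2}^2&\le C\sum_{j>N}\sum_{k\in\Z}|\mu_{j,k}(t;\beta)|^2+C\sum_{j=-1}^N\sum_{|k|>\tau(N)}|\mu_{j,k}(t;\beta)|^2\\
&\le CM\Big(2^{-2(N+1)(\beta-\beta_0)}+\tfrac{N+2}{N+1}\,2^{-(N+1)(\beta-\beta_0)}\Big).\qedhere
\end{align*}
\end{proof}

The two propositions yield the rate of the scheme.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, and define $b^N$ by \eqref{eq:bN} with any $\beta\in[\beta_0+\frac14,\frac12)$. Put
\[
\theta_*:=\tfrac12\big[\tfrac34-\beta_0(\gamma_0-\tfrac12)\big]^{-1},\qquad
\eta=m^{-\theta_*},\qquad N=\lfloor2\theta_*\log_2m\rfloor.
\]
Then, for all $m\ge1$,
\begin{equation}\label{eq:rate}
\sup_{0\le t\le T}\E\big[|X^{N,m}_t-X_t|\big]\le C\,m^{-\theta_*(\frac12-\beta_0)(\gamma_0-\frac12)}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.5]{DGI}, where the bound has an additional factor $m^{\epsilon}$ with $\epsilon>0$ arbitrarily small. Two details of the truncation deserve comment.
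\begin{itemize}
\item[(i)] The parameter $\beta$ enters the scheme only through $\tau(N)$. In \cite{DGI} the stated rate is reached by choosing $\beta$ just below $\frac12$, since for a fixed $\beta$ the argument there produces the factor $\beta-\beta_0$ in place of $\frac12-\beta_0$. That choice is covered here, because $\beta_0+\frac14<\frac12$.
\item[(ii)] As printed, \cite{DGI} retains only $k=0$ at the level $j=-1$. The convergence $b^N\to b$, which is part of the statement there, then forces the other coefficients of that level to vanish, and in this case the two definitions of $b^N$ agree. In general those coefficients must be kept, as in \eqref{eq:bN}. Otherwise $b=\mathbf 1_{[1,2)}$ would give $b^N=0$ for every $N$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The left-hand side of \eqref{eq:rate} is finite for each $m$ by \eqref{eq:scheme} and \eqref{eq:virtual}, so we may take $m$ large. We apply Proposition \ref{prop:comp} with
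\[
a:=P_\eta b^N,\qquad \XX:=X^{N,m},\qquad\alpha_t:=a(\underline t,\XX_{\underline t}).
\]
The first two steps use only the inequalities $m^{-1}\le\eta\le1$ and $2^{-(N+1)}\le\eta^2$. These hold by the choice of $\eta$ and $N$, because $0<\theta_*<1$.

\emph{Step 1: the time discretisation.} By \eqref{eq:P3} and Proposition \ref{prop:haar},
\begin{equation}\label{eq:a}
\|a\|_{\kappa,L^\infty}\le C\eta^{-(1-\gamma_0)/2},\qquad
\|\nabla a\|_{\infty,L^\infty}\le C\eta^{-(2-\gamma_0)/2}.
\end{equation}
In particular $\|a\|_{\infty,L^\infty}\le Cm^{1/2}$, so that $\E[|\XX_t-\XX_{\underline t}|]\le Cm^{-1/2}$ by \eqref{eq:scheme}. As $\kappa>\frac12$,
\begin{equation}\label{eq:euler}
\E\big[|\alpha_t-a(t,\XX_t)|\big]\le C\big(\|a\|_{\kappa,L^\infty}+\|\nabla a\|_{\infty,L^\infty}\big)m^{-1/2}\le C\eta^{-(2-\gamma_0)/2}m^{-1/2}.
\end{equation}

\emph{Step 2: the error in the drift.} Let $s:=\beta+\frac12-\frac1{q_0}$. Then $\beta_0+\frac12<s<1-\frac1{q_0}$, and $H^{-\beta}_2\subset H^{-s}_{q_0}$ by \eqref{eq:emb}. Writing $a-b=P_\eta(b^N-b)+(P_\eta b-b)$, we obtain from \eqref{eq:P1}, \eqref{eq:P2} and Proposition \ref{prop:haar} that
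\begin{equation}\label{eq:ab}
\|a-b\|_{\infty,H^{-s}_{q_0}}\le C\big(\eta^{\beta-\beta_0}+\eta^{(s-\beta_0)/2}\big)\le C\eta^{1/4}=:\eps.
\end{equation}
For large $m$ we have $\eps\le1$.

\emph{Step 3: conclusion.} Let $\rho:=(\frac12-\beta_0)(\gamma_0-\frac12)$ and $\gamma:=\frac12+2\rho\in(\frac12,\gamma_0)$. The definition of $\theta_*$ says that $m^{-1/2}=\eta^{\frac34-\beta_0(\gamma_0-\frac12)}$. By \eqref{eq:a}--\eqref{eq:ab}, the three terms in \eqref{eq:comp} are bounded by constant multiples of
\[
\eta^{(2\gamma-1)/4}=\eta^\rho,\qquad
\eta^{\frac14-\frac{1-\gamma_0}2}=\eta^{\frac12(\gamma_0-\frac12)}\le\eta^\rho,\qquad
\eta^{-\frac{2-\gamma_0}2}m^{-1/2}=\eta^\rho,
\]
respectively. Since $\eta^\rho=m^{-\theta_*\rho}$, this is \eqref{eq:rate}.
\end{proof}

\begin{remark}
The same estimates give a better rate if $\theta_*$ is replaced by $\theta:=\frac12(1-\gamma_0+\gamma_0^2)^{-1}$ in the choice of $\eta$ and $N$. As $\beta\uparrow\frac12$, the two exponents in the middle of \eqref{eq:ab} tend to $\frac12-\beta_0$ and $\frac{\gamma_0}2$, and the second is the smaller. Letting also $\gamma\uparrow\gamma_0$, the three terms in \eqref{eq:comp} are bounded by powers of $\eta$ whose exponents tend to $\gamma_0(\gamma_0-\frac12)$, $\gamma_0-\frac12$ and $\gamma_0(\gamma_0-\frac12)$. Hence any rate below $\theta\gamma_0(\gamma_0-\frac12)$ is attained for $\beta$ close enough to $\frac12$. As $\gamma_0\uparrow1$ this number tends to $\frac14$, while the rate in \eqref{eq:rate} tends to $\frac16$.
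\end{remark}

\section{Background material on virtual solutions}\label{sec:background}

We recall from \cite{FIR} the meaning of \eqref{eq:pde} and \eqref{eq:sde}. The product of a distribution and a function is defined as the limit in $\mathcal S'$ of the products of their smooth Fourier truncations. It is bilinear, and it is the usual product when both factors are bounded and continuous. By \cite[Lemma 4]{FIR} (see also \cite[Section 4.4.3]{RS}),
\begin{equation}\label{eq:prod}
\|fg\|_{H^{-s}_p}\le C\|f\|_{H^{-s}_q}\|g\|_{H^\delta_p}\qquad\text{if }0<s<\delta,\quad 1<p<q<\infty,\quad q>\tfrac1\delta.
\end{equation}

Let $\mathcal K:=\{(\delta,p):\beta_0<\delta<1-\beta_0,\ \frac1\delta<p<q_0\}$. By \cite[Theorems 14 and 19]{FIR}, for every $\lambda>0$ equation \eqref{eq:pde} has a unique mild solution $u$, and
\begin{equation}\label{eq:reg}
u\in\C([0,T];H^{1+\delta}_p)\qquad\text{for all }(\delta,p)\in\mathcal K.
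\end{equation}
Being a mild solution means that $u(t)=\int_t^TP_{r-t}(F(r)-\lambda u(r))\,\di r$ with $F=b+b\nabla u$. For given $F$, this linear equation has at most one bounded solution by Gronwall's lemma, and Fubini's theorem shows that
\[
(GF)(t):=\int_t^Te^{-\lambda(r-t)}P_{r-t}F(r)\,\di r
\]
is one. Therefore
\begin{equation}\label{eq:mild}
u=G(b+b\nabla u).
\end{equation}

As in \cite{FIR,DGI}, we fix $\lambda$ so large that
\begin{equation}\label{eq:grad}
\|\nabla u\|_{\infty,L^\infty}\le\tfrac12.
\end{equation}
To see that this is possible, take $(\delta,p)\in\mathcal K$ and apply \eqref{eq:P1} and \eqref{eq:prod} to \eqref{eq:mild}. This gives
\[
\|u\|_{\infty,H^{1+\delta}_p}\le C\big(1+\|u\|_{\infty,H^{1+\delta}_p}\big)\int_0^Te^{-\lambda r}r^{-(1+\delta+\beta_0)/2}\,\di r,
\]
where here $C$ is independent of $\lambda$. The integral tends to zero as $\lambda\to\infty$. Hence so does the norm of $u$, and \eqref{eq:grad} follows from \eqref{eq:emb}.

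A \emph{virtual solution} of \eqref{eq:sde} is a continuous adapted process $X$, on a filtered probability space carrying a Brownian motion $W$, such that for all $t\in[0,T]$
\begin{equation}\label{eq:virtual}
X_t+u(t,X_t)=x+u(0,x)+(\lambda+1)\int_0^tu(r,X_r)\,\di r+\int_0^t\big(1+\nabla u(r,X_r)\big)\di W_r.
\end{equation}
One exists by \cite[Theorem 28]{FIR}. Our argument applies to any virtual solution, so we do not need to know in advance that it is strong or unique.

\section{Convergence rate of $\XX-X$}\label{sec:proof}

In this section we prove Proposition \ref{prop:comp}, and $s$, $\gamma$, $a$, $\eps$, $\XX$ are as in its statement. Since $s<1-\frac1{q_0}<1-\beta_0$ and $\gamma<\gamma_0$, we can fix $(\delta,p)\in\mathcal K$ so close to $(1-\beta_0,q_0)$ that
\begin{equation}\label{eq:dp}
s<\delta,\qquad s+\tfrac1p<1,\qquad\gamma\le\delta-\tfrac1p.
\end{equation}
By \eqref{eq:reg} and \eqref{eq:emb}, $u\in\C([0,T];\C^{1,\gamma})$.

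\begin{lemma}\label{lem:w}
The function $w:=G(a+a\nabla u)$ belongs to $\C^{1,2}([0,T)\times\R)\cap\C([0,T]\times\R)$, solves \eqref{eq:w} and satisfies
\begin{equation}\label{eq:wu}
\|w-u\|_{\infty,L^\infty}+\|\nabla w-\nabla u\|_{\infty,L^\infty}\le C\eps.
\end{equation}
\end{lemma}

\begin{proof}
The source $a+a\nabla u$ is bounded, continuous, and $\gamma$-H\"older in space uniformly in time. The first two claims are thus the classical theorem on heat potentials, recalled in Appendix \ref{app:heat}. By \eqref{eq:mild},
\[
w-u=G(a-b)+G\big((a-b)\nabla u\big).
\]
We have $\|a-b\|_{\infty,H^{-s}_{q_0}}\le\eps$, and \eqref{eq:prod} gives $\|(a-b)\nabla u\|_{\infty,H^{-s}_p}\le C\eps$. Hence, by \eqref{eq:P3}, for $i\in\{0,1\}$,
\[
\|\nabla^i(w-u)\|_{\infty,L^\infty}\le C\eps\int_0^T\big(r^{-(i+s+1/q_0)/2}+r^{-(i+s+1/p)/2}\big)\,\di r.
\]
The integral is finite because $s+\frac1{q_0}<s+\frac1p<1$.
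\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Set
\[
Z_t:=\XX_t+w(t,\XX_t)-X_t-u(t,X_t),\qquad R_t:=\sqrt{Z_t^2+\eps^2}.
\]
It\^o's formula and \eqref{eq:w} give
\[
\di\big(\XX_t+w(t,\XX_t)\big)=\big[(\lambda+1)w-a(1+\nabla u)+\alpha_t(1+\nabla w)\big]\di t+(1+\nabla w)\,\di W_t,
\]
with all functions evaluated at $(t,\XX_t)$. Subtracting \eqref{eq:virtual}, we find $\di Z_t=\xi_t\,\di t+\sigma_t\,\di W_t$ with the bounded coefficients
\begin{align*}
\xi_t&=(\lambda+1)\big[w(t,\XX_t)-u(t,X_t)\big]+\big[a\nabla(w-u)\big](t,\XX_t)\\
&\qquad+\big[\alpha_t-a(t,\XX_t)\big]\big[1+\nabla w(t,\XX_t)\big],\\
\sigma_t&=\nabla w(t,\XX_t)-\nabla u(t,X_t).
\end{align*}

We bound these in terms of $R_t$. By \eqref{eq:wu} and \eqref{eq:grad},
\begin{equation}\label{eq:diff}
|w(t,\XX_t)-u(t,X_t)|\le C\eps+\tfrac12|\XX_t-X_t|.
\end{equation}
Thus $|\XX_t-X_t|\le|Z_t|+C\eps+\frac12|\XX_t-X_t|$, and since $|Z_t|\le R_t$ and $\eps\le R_t$,
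\begin{equation}\label{eq:XR}
|\XX_t-X_t|\le CR_t.
\end{equation}
From \eqref{eq:wu}--\eqref{eq:XR}, the H\"older continuity of $\nabla u$ and $\eps\le1$ we get
\begin{align*}
|\xi_t|&\le C\big(R_t+\eps\|a\|_{\infty,L^\infty}+|\alpha_t-a(t,\XX_t)|\big),\\
|\sigma_t|&\le C\big(\eps+|\XX_t-X_t|^\gamma\big)\le CR_t^\gamma.
\end{align*}

Applying It\^o's formula to $R$,
\[
\di R_t=\frac{Z_t}{R_t}\big(\xi_t\,\di t+\sigma_t\,\di W_t\big)+\frac{\eps^2\sigma_t^2}{2R_t^3}\,\di t,
\qquad\text{where}\qquad
\frac{\eps^2\sigma_t^2}{R_t^3}\le C\eps^2R_t^{2\gamma-3}\le C\eps^{2\gamma-1}.
\]
The stochastic integral has a bounded integrand, and $R_0\le C\eps\le C\eps^{2\gamma-1}$ by \eqref{eq:wu}. Taking expectations, we obtain
\[
\E[R_t]\le C\Big(\eps^{2\gamma-1}+\eps\|a\|_{\infty,L^\infty}+\E\int_0^T|\alpha_r-a(r,\XX_r)|\,\di r\Big)+C\int_0^t\E[R_r]\,\di r.
\]
The function $t\mapsto\E[R_t]$ is bounded, because $\xi$ and $\sigma$ are. Gronwall's lemma and \eqref{eq:XR} now give \eqref{eq:comp}.
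\end{proof}

\appendix

\section{Haar basis}\label{app:haar}

Let $h:=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$. For $k\in\Z$ put $h_{-1,k}:=\sqrt2\,\mathbf 1_{[k,k+1)}$ and $h_{j,k}(y):=h(2^jy-k)$, $j\ge0$. The following is a special case of Triebel's theorem \cite[Theorem 2.9 and Remark 2.12]{Tri}; see also \cite[Theorem 1.1 and Corollary 1.2]{SU}.

\begin{theorem}\label{thm:haar}
Let $0<s<\frac12$ and $2\le p<\infty$.
\begin{itemize}
\item[(i)] The Haar system is an unconditional basis of $H^{-s}_p$, with $f=\sum_{j,k}2^j\langle f,h_{j,k}\rangle h_{j,k}$. In particular, every finite partial sum has $H^{-s}_p$-norm at most $C\|f\|_{H^{-s}_p}$, with $C$ independent of the set of indices.
\item[(ii)] The expression $\big(\sum_{j,k}2^{j(1-2s)}|\langle f,h_{j,k}\rangle|^2\big)^{1/2}$ is an equivalent norm on $H^{-s}_2$.
\end{itemize}
\end{theorem}

\section{Estimates for the heat semigroup}\label{app:heat}

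The semigroup $P_t$ is bounded and analytic on $L^p$, and it commutes with the powers of $A$. Therefore \eqref{eq:P1} and \eqref{eq:P2} are the standard bounds \cite[Theorem II.6.13(c),(d)]{Paz}. For \eqref{eq:P3}, let $p'$ be the conjugate exponent of $p$. By scaling, $\|\nabla^ig_t\|_{L^{p'}}\le Ct^{-(i+1/p)/2}$. H\"older's inequality and \eqref{eq:P1} then give
\[
\|\nabla^iP_tf\|_{L^\infty}\le\|\nabla^ig_{t/2}\|_{L^{p'}}\|P_{t/2}f\|_{L^p}\le Ct^{-(i+1/p)/2}\,t^{-s/2}\|f\|_{H^{-s}_p}.
\]

Finally, let $F$ be bounded and continuous on $[0,T]\times\R$, and H\"older continuous in space uniformly in time. Then $v=GF$ belongs to $\C^{1,2}([0,T)\times\R)\cap\C([0,T]\times\R)$ and
\[
\partial_tv+\tfrac12\Delta v-(\lambda+1)v=-F,\qquad v(T)=0.
\]
Up to time reversal and the factor $e^{(\lambda+1)t}$, this is the theorem on volume potentials for the heat equation \cite[Chapter 1]{Fri}.

\end{document}
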